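\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Rz}{Rz\k{a}\.{z}ewski}

\title{A short proof of the dichotomy for vertex-critical $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and all of its proper induced subgraphs are $(k-1)$-colourable.
In 2026, \Rz{} and also Beaton, Cameron, and van Omme proved that, for each $k\ge 5$, the $k$-vertex-critical graphs with no induced copy of $H$ are finite in number exactly when $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell\ge 0$.
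We give a one-page proof of the finiteness, using only Ramsey's theorem for graphs and the fact that $P_4$-free graphs are perfect.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-colouring} of a graph $G$ assigns colours from $\{1,\dots,k\}$ to the vertices so that adjacent vertices get different colours, and $\chi(G)$ is the least $k$ for which one exists.
We call $G$ \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$.
A graph fails to be $(k-1)$-colourable precisely when it has a $k$-vertex-critical induced subgraph.
So if a hereditary class has only finitely many $k$-vertex-critical members, then searching for them decides $(k-1)$-colourability in that class in polynomial time, and each negative answer comes with a certificate of bounded size.

The basic hereditary classes are those of the \emph{$H$-free} graphs, which have no induced copy of a given graph $H$.
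For these classes, Chudnovsky, Goedgebeur, Schaudt, and Zhong settled the case $k=4$.

\begin{theorem}[\cite{CGSZ}]\label{thm:four}
The number of $4$-vertex-critical $H$-free graphs is finite exactly when $H$ is an induced subgraph of $P_6$, of $2P_3$, or of $P_4+\ell P_1$ for some $\ell\ge 0$.
\end{theorem}

For $k\ge 5$, infinite families are known whenever $H$ contains a cycle, an induced claw, or an induced $2P_2$~\cite{Erdos,CHS,HMRSV}.
Cameron, Ho\`ang, and Sawada~\cite{CHS} conjectured that every other $H$ gives a finite family, and they verified this for $P_2+\ell P_1$.
The case $P_3+\ell P_1$ followed~\cite{ACHS}, as did several subclasses of the $(P_4+\ell P_1)$-free graphs~\cite{BC25,BC26,BK}.
The full conjecture was proved in 2026 by \Rz~\cite{Rz} and by Beaton, Cameron, and van Omme~\cite{BCvO}.

\begin{theorem}[\cite{Rz,BCvO}]\label{thm:main}
Let $k\ge 5$ and let $H$ be a graph. The number of $k$-vertex-critical $H$-free graphs is finite if and only if $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell\ge 0$.
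\end{theorem}

Both proofs first control how \emph{every} vertex of the graph attaches to a large, carefully chosen subgraph.
Beaton, Cameron, and van Omme study the co-tree of the non-neighbourhood of an independent set.
They split a family of traces on its components into antichains by Mirsky's theorem, apply Ramsey's theorem for hypergraphs, and then recolour one component.
\Rz{} proves an extraction lemma for set systems, and uses it to find an independent set to which each vertex is almost complete or almost anticomplete.
From this set he obtains a $P_4$-free subgraph with many distinguished components, and a marking argument shows that some of them can be deleted.

In this paper we give a simpler proof of Theorem~\ref{thm:main}, in which no such structure has to be found.
We apply Ramsey's theorem for graphs to the \emph{colourings} of the vertex-deleted subgraphs, and we look only at vertices whose colour already appears on each clique of a given sequence.
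Such a vertex has a non-neighbour in each of these cliques, and this supplies the forbidden subgraph at once.
As a result, a long sequence of $r$-cliques yields a long sequence of $(r+1)$-cliques.
Starting from a large independent set, we arrive at a $k$-clique that misses a vertex, which is impossible.

Three ideas are shared with~\cite{BCvO,Rz}: it suffices to bound the independence number, the non-neighbourhood of $\ell$ independent vertices is $P_4$-free, and a $P_4$-free piece can be recoloured from a suitable palette.
The induced $P_4$ in the proof of Claim~\ref{cla:grow} is also a relative of the one in~\cite[Claim~3.1]{BCvO}.
No result of either paper is used.

Section~\ref{sec:prelim} collects notation and known results, including the ``only if'' direction of Theorem~\ref{thm:main}.
The new argument is in Section~\ref{sec:proof}, and Section~\ref{sec:conc} discusses the bound it gives.

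\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and are counted up to isomorphism.
We write $P_t$ for the path on $t$ vertices, $G+H$ for a disjoint union, and $\ell G$ for $\ell$ disjoint copies of $G$.
The \emph{claw} is $K_{1,3}$.
The set $N[v]$ consists of $v$ and its neighbours, $G[D]$ is the subgraph induced by $D$, and $\alpha(G)$ is the largest size of an independent set.
An \emph{$r$-clique} is a set of $r$ pairwise adjacent vertices.
The proof of finiteness uses two classical theorems.

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
For all positive integers $c$ and $t$ there is an integer $R_c(t)$ with the following property. If each pair from a set of size $R_c(t)$ is given one of $c$ labels, then some $t$ elements have the same label on all of their pairs.
\end{theorem}

\begin{theorem}[Seinsche~\cite{Seinsche}]\label{thm:seinsche}
A $P_4$-free graph that is not $r$-colourable contains an $(r+1)$-clique.
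\end{theorem}

The next lemma is the known direction of Theorem~\ref{thm:main}, which~\cite{BCvO,Rz} quote from the literature.
For completeness we verify it with standard examples.

\begin{lemma}[\cite{Erdos,CHS,HMRSV}]\label{lem:infinite}
Let $k\ge 5$. If $H$ is not an induced subgraph of $P_4+\ell P_1$ for any $\ell$, then there are infinitely many $k$-vertex-critical $H$-free graphs.
\end{lemma}

\begin{proof}
A forest with no induced claw and no induced $2P_2$ consists of isolated vertices and at most one further path, which has at most four vertices.
Hence $H$ contains a cycle, an induced claw, or an induced $2P_2$.

Suppose $H$ contains a cycle.
Erd\H{o}s~\cite{Erdos} proved that for every $g$ there is a graph with chromatic number at least $k$ and no cycle of length at most $g$.
A $k$-vertex-critical induced subgraph of it contains a cycle, so it has more than $g$ vertices, and it is $H$-free once $g\ge |V(H)|$.

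For the other two cases, let $q\ge 2$ and $n=q(k-1)+1$.
Define graphs $A_q$ and $B_q$ on $\mathbb{Z}_n$ by joining distinct vertices at cyclic distance at most $k-2$ in $A_q$, and at cyclic distance at least $q$ in $B_q$.
The cyclic gaps in an independent set of $A_q$ are at least $k-1$, so $\alpha(A_q)\le q$.
An independent set of $B_q$ containing $0$ lies in $(-q,q)$ and has at most one vertex of each pair $\{i,i-q\}$ with $0<i<q$, so $\alpha(B_q)\le q$.
Thus neither graph is $(k-1)$-colourable.
After deleting $0$, we can $(k-1)$-colour the vertices $1,\dots,n-1$ by their residues modulo $k-1$ in $A_q$, and by blocks of $q$ consecutive vertices in $B_q$.
By rotational symmetry, both graphs are $k$-vertex-critical.

Each neighbourhood in $A_q$ is a union of two cliques, so $A_q$ is claw-free.
Suppose that edges $ac$ and $bd$ induce $2P_2$ in $B_q$.
We may assume that $a=0$ and, since $b$ and $d$ are adjacent to each other but not to $0$, that $-q<d<0<b<q$.
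Then $c$ is represented by an integer in $(b-q,b+q)$ and by an integer in $(d-q,d+q)$.
These integers coincide because $n>4q$, so they lie in $(-q,q)$, contrary to $ac$ being an edge.
Hence $B_q$ is $2P_2$-free.
\end{proof}

\section{$k$-vertex-critical $(P_4+\ell P_1)$-free graphs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ is an induced subgraph of $P_4+\ell P_1$, then every $H$-free graph is $(P_4+\ell P_1)$-free.
By Lemma~\ref{lem:infinite}, it therefore remains to bound the order of a $k$-vertex-critical $(P_4+\ell P_1)$-free graph $G$ in terms of $k$ and $\ell$.
For each vertex $v$, fix a $(k-1)$-colouring $\varphi_v$ of $G-v$.

An \emph{$r$-chain} of length $m$ is a sequence $(v_1,Q_1),\dots,(v_m,Q_m)$, where $Q_i$ is an $r$-clique of $G$ containing the vertex $v_i$, such that
\[
Q_i\cap N[v_j]=\emptyset\qquad\text{whenever } i<j.
\]
Since $v_j\in Q_j\subseteq N[v_j]$, the cliques of a chain are pairwise disjoint and the vertices $v_1,\dots,v_m$ are pairwise non-adjacent.
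Any subsequence of an $r$-chain is an $r$-chain.

\begin{claim}\label{cla:grow}
Let $(v_1,Q_1),\dots,(v_m,Q_m)$ be an $r$-chain with $m\ge 2\ell+4$, and suppose that $\varphi_{v_m}$ uses the same set of colours on each of $Q_1,\dots,Q_{m-1}$.
Then $v_m$ lies in an $(r+1)$-clique that is disjoint from $N[v_i]$ for all $i$ with $\ell<i<m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:grow}]
Write $\varphi=\varphi_{v_m}$, let $C$ be the common set of $r$ colours, and put $D=\varphi^{-1}(C)\cup\{v_m\}$.
We first show that
\begin{equation}\label{eq:one}
\text{each vertex of $D$ lies in at most one of } N[v_{\ell+1}],\dots,N[v_m].\tag{$*$}
\end{equation}
Suppose that $x\in D$ lies in $N[v_a]\cap N[v_b]$, where $\ell<a<b\le m$.
As $v_a$ and $v_b$ are non-adjacent, $x$ is a neighbour of both.
In particular $x\ne v_m$, so $\varphi(x)\in C$.
For each $i\le a$, let $w_i$ be the vertex of $Q_i$ with colour $\varphi(x)$.
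The vertices $x,w_1,\dots,w_a$ are distinct, because $N[v_b],Q_1,\dots,Q_a$ are pairwise disjoint.
They are pairwise non-adjacent, because they share a colour.
Since $v_a$ is adjacent to $x$, it does not have this colour, so $w_a$ is a neighbour of $v_a$ in $Q_a$.
Now $v_b,x,v_a,w_a$ is an induced path, and $w_1,\dots,w_\ell$ lie outside $N[v_a]\cup N[v_b]$.
Together these vertices induce $P_4+\ell P_1$, a contradiction. This proves~\eqref{eq:one}.

By~\eqref{eq:one}, an induced $P_4$ in $G[D]$ would meet at most four of the $m-\ell\ge\ell+4$ sets listed there.
It would then miss $N[v_i]$ for $\ell$ values of $i$, again giving an induced $P_4+\ell P_1$.
So $G[D]$ is $P_4$-free.
Also, $G[D]$ is not $r$-colourable, since otherwise we could colour $D$ from $C$ and keep $\varphi$ elsewhere to obtain a $(k-1)$-colouring of $G$.
By Theorem~\ref{thm:seinsche}, $D$ contains an $(r+1)$-clique $Q$.
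As $\varphi$ uses only $r$ colours on $D\setminus\{v_m\}$, we have $v_m\in Q$.
Hence $Q\subseteq D\cap N[v_m]$, and by~\eqref{eq:one} it misses $N[v_i]$ for $\ell<i<m$.
\end{proof}

Define $n_k=2$ and, for $r=k-1,\dots,1$, define $n_r=R_{2^{k-1}}(n_{r+1}+2\ell+3)$.

\begin{claim}\label{cla:short}
For $1\le r\le k$, there is no $r$-chain of length $n_r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:short}]
We use downward induction on $r$.
A $k$-chain of length $2$ would give a $k$-clique in the $(k-1)$-colourable graph $G-v_2$, so the claim holds for $r=k$.

Let $r<k$ and suppose that there is an $r$-chain of length $n_r$.
Label each pair of indices $i<j$ with the set $\varphi_{v_j}(Q_i)\subseteq\{1,\dots,k-1\}$.
By Theorem~\ref{thm:ramsey}, there is a subsequence of length $t=n_{r+1}+2\ell+3$ in which all pairs have the same label; renumber it $(v_1,Q_1),\dots,(v_t,Q_t)$.
For each $m$ with $2\ell+4\le m\le t$, apply Claim~\ref{cla:grow} to the first $m$ terms.
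This gives an $(r+1)$-clique $Q'_m$ that contains $v_m$ and misses $N[v_i]$ for $\ell<i<m$.
In reverse order, the pairs
\[
(v_t,Q'_t),\ (v_{t-1},Q'_{t-1}),\ \dots,\ (v_{2\ell+4},Q'_{2\ell+4})
\]
form an $(r+1)$-chain of length $n_{r+1}$, contrary to the induction hypothesis.
\end{proof}

An independent set, listed in any order with $Q_i=\{v_i\}$, is a $1$-chain.
So Claim~\ref{cla:short} gives $\alpha(G)<n_1$.
Since $G$ is $k$-colourable, $|V(G)|\le k\,\alpha(G)<kn_1$, and this bound depends only on $k$ and $\ell$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The argument in Section~\ref{sec:proof} bounds the order of $k$-vertex-critical $(P_4+\ell P_1)$-free graphs for all $k\ge 1$ and $\ell\ge 0$; the hypothesis $k\ge 5$ is needed only in Lemma~\ref{lem:infinite}.
Its brevity has a quantitative cost.
Ramsey's theorem is applied $k-1$ times, so the bound $kn_1$ is of tower type.
The longer argument of \Rz~\cite{Rz} gives $2^{O(k^2)}$ for fixed $\ell$, and it also covers list colouring, which we have not addressed.
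We do not know how far these bounds are from the truth.

\begin{openproblem}
For fixed $\ell\ge 1$, is the order of a $k$-vertex-critical $(P_4+\ell P_1)$-free graph bounded by a polynomial in $k$?
\end{openproblem}

\section*{Declaration of AI-Assisted Content}

The proof in Section~\ref{sec:proof} and the text of this paper were produced by an AI model.

\end{document}
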